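\documentclass[12pt]{amsart}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Orthogonality-preserving mappings and Gram matrices]{Orthogonality-preserving module mappings on Hilbert $C^*$-modules and commuting Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frank, Mishchenko and Pavlov that a
bounded orthogonality-preserving module map $T$ on a full Hilbert $C^*$-module
is a positive central multiplier times an isometry of the bidual extension of
the module. By the spectral theorem, the Gram matrices of $(x,y)$ and $(Tx,Ty)$
commute. One entry of this relation gives
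$\ip{x}{y}\ip{Tz}{Tw}=\ip{Tx}{Ty}\ip{z}{w}$, and the multiplier is read off from
this identity. The automatic continuity theorem of Leung, Ng and Wong follows in
a few more lines. An example shows that the extension has to be the self-dual one.
\end{abstract}
\maketitle

A linear map between Hilbert spaces that sends orthogonal vectors to orthogonal
vectors multiplies all inner products by one non-negative constant, and so it is
a multiple of an isometry. For a Hilbert module over a $C^*$-algebra $A$, the
natural constants are the elements of $Z(M(A))$, the centre of the multiplier
algebra. A module map $T$ is called {\it orthogonality-preserving} if
$\ip{x}{y}=0$ implies $\ip{Tx}{Ty}=0$. On a full module, every such map satisfies
\begin{equation}\label{eq:kappa}
   \ip{Tx}{Ty}=\lambda^2\ip{x}{y}
\end{equation}
for a positive $\lambda\in Z(M(A))$, and $T=\lambda V$ for an isometry $V$ of a
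larger module. The purpose of this note is to give an elementary proof.

D.~Ili\v{s}evi\'c and A.~Turn\v{s}ek \cite[Thm.~3.1]{IT} treated algebras with
$K(H)\subseteq A\subseteq B(H)$. The theorem for arbitrary $A$ and bounded $T$ is
due to M.~Frank, A.~S.~Mishchenko and A.~A.~Pavlov \cite[Thms.~1.3, 1.4]{FMP}.
They argue that the extension of $T$ to a module over $A^{**}$ still preserves
orthogonality, pass to the atomic part of $A^{**}$, apply \cite{IT} in each
factor, and reassemble. The same reduction is used for pairs of operators in
\cite{FMZ}. Independently, C.-W.~Leung, C.-K.~Ng and N.-C.~Wong
\cite[Thm.~3.2]{LNW} proved (\ref{eq:kappa}) without assuming boundedness. Using
open projections, they attach to each vector a central element of a corner of
$A^{**}$, and they patch the central covers of these elements along a maximal
orthogonal family of vectors. For commutative unital $A$ and modules containing a
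vector of invertible length, there is a direct argument by P.~W\'ojcik and
A.~Zamani \cite{WZ}.

Our proof needs no special case of the theorem and no local constants to be
patched together. Its one analytic device is to test the hypothesis on functions
of a self-adjoint element whose product is zero, and then to pass to spectral
projections. This device is familiar from the theory of disjointness-preserving
maps, cf.~\cite{Wolff}, and it is applied to multiples of a single vector in
\cite[Lemma~3.1]{LNW}. What appears to be new is to apply it to the Gram matrix
of {\it two} vectors. Polarization then gives an identity valid on the whole
module, from which (\ref{eq:kappa}) follows by means of an approximate unit.

Two points in the wording of \cite[Thm.~1.3]{FMP} need care. First, the isometry
is said there to act on the $A^{**}$-extension $\M^{\#}$ of the module. Taken
literally this is false, and $\M^{\#}$ has to be replaced by its self-dual
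completion. Second, the polar decomposition in the last assertion of that theorem
has to be the one formed in $A^{**}$. Example~\ref{ex} establishes both points.
Remark~\ref{rem} shows that our isometry does preserve $\M^{\#}$ whenever a
factorization on $\M^{\#}$ exists.

Section~1 contains the main result, Theorem~\ref{main}, and its proof. In
Section~2 we remove the assumption of boundedness. We take for granted the basic
theory of $C^*$-algebras and Hilbert $C^*$-modules as in \cite{Ped,Lance}, and
the general facts from \cite{Pa} stated below.

\section{Bounded orthogonality-preserving mappings}

The idea can be seen in a Hilbert space. Let $G$ be the Gram matrix of two
vectors and $G'$ the Gram matrix of their images under $T$. Choose a unitary
matrix $P$ such that $PGP^*$ is diagonal. The rows of $P$ give two orthogonal
linear combinations of the vectors. Their images are orthogonal, so $PG'P^*$ is
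diagonal too, and $GG'=G'G$. A matrix over a $C^*$-algebra need not be
diagonalizable, but spectral projections will lead to the same conclusion.

Let $\M$ be a left Hilbert $A$-module, with inner product $A$-linear in the first
variable. It is {\it full} if the inner products span a dense subspace of $A$.
Module maps are complex linear, hence also linear over the unitization
$\tilde A$. An {\it isometry} is a module map that preserves inner products.
A bounded module map satisfies
\begin{equation}\label{eq:bound}
   \ip{Tx}{Tx}\le\|T\|^2\ip{x}{x},
\end{equation}
see \cite[Thm.~2.8, Rem.~2.9]{Pa}. We identify $M(A)$ with the set of
$m\in A^{**}$ such that $mA+Am\subseteq A$.

To state the factorization we recall W.~L.~Paschke's construction
\cite[\S\S3, 4]{Pa}. Equip $A^{**}\otimes\M$ with the form
$\ip{a\otimes x}{b\otimes y}=a\ip{x}{y}b^*$ and let $\M^{\#}$ be the quotient by
the null vectors. The bounded $A^{**}$-linear maps $\M^{\#}\to A^{**}$ form a
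Hilbert $A^{**}$-module $\N$, the {\it self-dual completion} of $\M^{\#}$. It has
the following properties.
\begin{itemize}
\item There are inclusions $\M\subseteq\M^{\#}\subseteq\N$ that preserve the
module actions and the inner products, and only the zero vector of $\N$ is
orthogonal to $\M$.
\item The bounded $A^{**}$-linear operators on $\N$ are adjointable and form a
von Neumann algebra ${\rm End}(\N)$.
\item Each bounded $A$-linear operator on $\M$ has a unique extension in
${\rm End}(\N)$, which we denote by the same letter.
\end{itemize}

The following example explains the form of the theorem. It is not used in the
proof.

\begin{example}\label{ex}
Let $A=l^\infty(\{1,2,\dots\})$, with minimal projections $\delta_k$, and let
$\M=l_2(A)$. Regard $x=(a_n)_{n\ge0}\in\M$ as the sequence of vectors
$x(k)=(a_n(k))_{n\ge0}\in l_2$. Every norm-null sequence in $l_2$ arises in this
way. So, with $S$ the unilateral shift of $l_2$, the formula
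\[
   (Tx)(k)=k^{-1}S^kx(k)
\]
defines a bounded module map on $\M$. It satisfies (\ref{eq:kappa}) with
$\lambda(k)=1/k$, and hence preserves orthogonality.

Suppose that $T=\mu W$, where $\mu\in Z(M(A))=A$ and $W$ is a norm-preserving
$A$-linear map from $\M$ into the norm closure of $\M^{\#}$. This closure embeds
in $l_2(A^{**})$ by $a\otimes(a_n)\mapsto(aa_n)$. For $x=(1,0,0,\dots)$ we
therefore have $Wx=(v_n)$ with $\|v_n\|\to0$. For $n\ge1$, the equality
$T(\delta_nx)=\mu(n)W(\delta_nx)$ gives $|\mu(n)|=1/n$. The $n$-th coordinate of
$Tx$ is $\delta_n/n$, so $\mu(n)\delta_nv_n=\delta_n/n$ and $\|v_n\|\ge1$. This
is a contradiction.

Thus $T$ has no isometric factor on $\M^{\#}$. It has none on $\M$ either,
although every element of $Z(M(A))=l^\infty$ has a polar decomposition in the von
Neumann algebra $l^\infty$ itself. In particular, the conjecture in
\cite[Problem~1.5]{FMP} fails. For maps between two different modules a
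counterexample was given in \cite[Ex.~3.6(a)]{LNW}. That an isometric factor over
$l^\infty$ can leave the module for its dual was observed, in another context, in
\cite[Ex.~6]{MT}.
\end{example}

\begin{theorem}\label{main}
Let $\M$ be a full Hilbert module over a $C^*$-algebra $A$, and let $T$ be a
bounded orthogonality-preserving module map on $\M$.
\begin{itemize}
\item[(i)] There is a unique positive $\lambda\in Z(M(A))$ such that
$\ip{Tx}{Ty}=\lambda^2\ip{x}{y}$ for all $x,y\in\M$.
\item[(ii)] There is an $A^{**}$-linear isometry $V:\N\to\N$ with $T=\lambda V$.
\item[(iii)] Suppose that, for some $\lambda'\in Z(M(A))$ with
$|\lambda'|=\lambda$, the polar decomposition $\lambda'=u\lambda$ in $A^{**}$ has
$u\in Z(M(A))$. Then $V$ can be chosen to preserve $\M$, so that $T=\lambda V$ is
a factorization on $\M$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $[x,y]=\ip{Tx}{Ty}$.

\smallskip
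{\it Step 1. The Gram matrices commute.}
Fix $x_1,x_2\in\M$ and consider the self-adjoint matrices $G=(\ip{x_i}{x_j})$ and
$G'=([x_i,x_j])$. For $P,Q\in M_2(\tilde A)$, the $(i,j)$ entry of $PGQ^*$ is the
inner product of $p_{i1}x_1+p_{i2}x_2$ and $q_{j1}x_1+q_{j2}x_2$. The same entry
of $PG'Q^*$ is the inner product of their images under $T$. Hence $PGQ^*=0$
implies $PG'Q^*=0$. Taking for $P$ and $Q$ the positive and negative parts of
$G-t$, we get
\[
   (G-t)_+\,G'\,(G-t)_-=0\qquad(t\in\mathbb R).
\]
Represent $M_2(\tilde A)$ faithfully and unitally on a Hilbert space, and let $E$
be the spectral measure of $G$. Passing to support projections gives
$E(t,\infty)\,G'\,E(-\infty,t)=0$. Let $t$ decrease to $r\in\mathbb R$. In the
strong limit, $(1-p)G'p=0$ for $p=E(-\infty,r]$. So $G'p=pG'p$ is self-adjoint,
that is, $G'p=pG'$. Since $r$ is arbitrary, $GG'=G'G$.

\smallskip
{\it Step 2. Polarization.}
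For $(x_1,x_2)=(x,y)$, the upper left entry of $GG'=G'G$ reads
\[
   \ip{x}{x}[x,x]+\ip{x}{y}[y,x]=[x,x]\ip{x}{x}+[x,y]\ip{y}{x}.
\]
Subtracting the case $y=0$ leaves $\ip{x}{y}[y,x]=[x,y]\ip{y}{x}$. A complex
sesquilinear map is determined by its values on the diagonal. Applying this first
to the two occurrences of $x$ and then to the two occurrences of $y$, we obtain
\begin{equation}\label{eq:key}
   \ip{x}{y}[z,w]=[x,y]\ip{z}{w}\qquad(x,y,z,w\in\M).
\end{equation}

\smallskip
{\it Step 3. The multiplier.}
We use the usual approximate unit made of sums of inner products,
cf.~\cite{Brown}. For a finite set $F\subseteq\M$ and $n\ge1$, put
$c=\sum_{x\in F}\ip{x}{x}$ and $z_x=(c+1/n)^{-1/2}x$. With $\alpha=(F,n)$, let
\[
   e_\alpha=\sum_{x\in F}\ip{z_x}{z_x}=c\,(c+1/n)^{-1},\qquad
   k_\alpha=\sum_{x\in F}[z_x,z_x].
\]
Then $0\le e_\alpha\le1$, and $0\le k_\alpha\le\|T\|^2$ by (\ref{eq:bound}). For
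$x\in F$ we have $\|x-e_\alpha x\|^2\le\|(1-e_\alpha)c(1-e_\alpha)\|\le1/n$. By
fullness, the net $(e_\alpha)$ is therefore an approximate unit of $A$. Now
(\ref{eq:key}) gives, for all $x,y\in\M$,
\[
   k_\alpha\ip{x}{y}=e_\alpha[x,y]\to[x,y],\qquad
   \ip{x}{y}k_\alpha=[x,y]e_\alpha\to[x,y].
\]
So a w*-cluster point $\kappa\ge0$ of $(k_\alpha)$ in $A^{**}$ satisfies
\[
   \kappa\ip{x}{y}=[x,y]=\ip{x}{y}\kappa .
\]
By fullness, these equations determine $\kappa$ and show that
$\kappa a=a\kappa\in A$ for all $a\in A$. Thus $\kappa$ lies in $M(A)$ and is
central in $A^{**}$. This proves (i), with $\lambda=\kappa^{1/2}$.

\smallskip
{\it Step 4. The isometry.}
The self-adjoint operator $D=T^*T-\lambda^2$ on $\N$ satisfies $\ip{Dx}{y}=0$ for
$x,y\in\M$. Since $\M^\perp=0$, it vanishes on $\M$. Its range is then orthogonal
to $\M$, so $D=0$. Hence the polar decomposition of $T$ in ${\rm End}(\N)$ is
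$T=\lambda U$, where $U^*U$ is the support of the operator $\lambda$.

Let $s$ be the support projection of $\lambda$ in $A^{**}$, which is central. For
$\xi\in\N$, the conditions $\lambda^2\ip{\xi}{\xi}=0$ and $s\ip{\xi}{\xi}=0$ are
equivalent. So $\lambda$ and $s$ have the same kernel in $\N$, and $U^*U=s$. As
$U=Us=sU$, the operator
\[
   V=U+(1-s)
\]
satisfies $V^*V=1$ and $\lambda V=T$. This proves (ii).

Under the hypothesis of (iii), $s=u^*u\in M(A)$. For $a\in A$, the elements
$\lambda(\lambda+1/n)^{-1}a$ of $\lambda A$ then converge weakly to $sa\in A$. By
the Hahn--Banach theorem, $sa$ lies in the norm closure of $\lambda A$. Since
$A\M$ is dense in $\M$, it follows that $s\M\subseteq\overline{\lambda\M}$. But
$V(\lambda\M)=T(\M)\subseteq\M$, and so $Vx=V(sx)+(1-s)x\in\M$ for every
$x\in\M$.
\end{proof}

\begin{remark}\label{rem}
Suppose that $T=\mu W$ for some positive $\mu\in Z(M(A))$ and some isometry $W$
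of $\M^{\#}$. Then $\mu=\lambda$ by (i). For $x\in\M$ we get $\lambda(Vx-Wx)=0$,
and hence $Vx=sWx+(1-s)x\in\M^{\#}$. Being $A^{**}$-linear, the isometry $V$ of
Step~4 then preserves $\M^{\#}$.
\end{remark}

\section{Orthogonality-preserving mappings not assumed to be bounded}

Steps 1 and 2 use neither the continuity of $T$ nor the fullness of $\M$, and in
Steps 1--3 the target of $T$ may be any Hilbert $A$-module. So the closed graph
theorem is enough to recover the more general result of Leung, Ng and Wong
\cite[Thm.~3.2]{LNW}.

\begin{theorem}\label{unbounded}
Let $T:\M\to\mathcal K$ be an orthogonality-preserving module map between Hilbert
$A$-modules, and let $I$ be the closed ideal spanned by the inner products of
$\M$. Then $T$ is bounded, and $\ip{Tx}{Ty}=\kappa\ip{x}{y}$ for a unique
positive $\kappa\in Z(M(I))$ and all $x,y\in\M$.
\end{theorem}

\begin{proof}
By Cohen's factorization theorem, each $x\in\M$ equals $ax'$ for some $a\in I$
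and $x'\in\M$. Hence $\ip{Tx}{Ty}=a\ip{Tx'}{Ty}\in I$. Replacing $A$ by $I$ and
$\mathcal K$ by $\overline{T(\M)}$, we may assume that $\M$ is full.

Let $z_n\to0$ and $Tz_n\to v$. By (\ref{eq:key}),
\[
   \ip{x}{y}\ip{v}{Tw}=\lim_n\,\ip{Tx}{Ty}\ip{z_n}{w}=0\qquad(x,y,w\in\M).
\]
Fullness gives $\ip{v}{Tw}=0$ for all $w$. Taking $w=z_n$ and passing to the
limit, we find $v=0$. So $T$ has closed graph and is bounded, and Step~3 provides
$\kappa$.
\end{proof}

\end{document}
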